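\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\gt{g_{\rm top}}
\def\sm{\widehat{\sigma}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Four-genus and signatures of positive braid knots]
{Algebraic knots and positive braids whose topological four-genus exceeds
the signature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
\label{sec:intro}

We begin by recalling a theorem of Liechti \cite{Li1}.
For a knot $K$, let $\gt(K)$ be its topological four-genus, that is, the
least genus of a locally flat oriented surface in the $4$-ball with
boundary $K$. Suppose that $K$ is the closure of a positive braid.
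Then $\gt(K)$ equals the Seifert genus $g(K)$ if and only if the signature
of $K$ equals $\pm 2g(K)$.

This is in sharp contrast with the smooth four-genus, which equals $g(K)$
for every positive braid knot \cite{KM,Ru2}.
Rudolph \cite{Ru1} discovered that $\gt$ can be smaller, already for torus
knots, and the difference was studied in \cite{BFLL,Li2,BLMT}.
The standard lower bound is
\begin{equation}
\label{eq:bound}
2\gt(K) \geq \sm(K) \ ,
\end{equation}
where $\sm(K)$ is the largest absolute value of a Levine--Tristram signature
$\sigma_\omega(K)$, with $\omega$ ranging over the points of the unit circle
that are not roots of the Alexander polynomial (see \cite{Po}).
This bound is an equality for all positive braid knots with at most $12$
crossings \cite{Li1}, and for all torus knots on three strands \cite{BBL}.
Liechti \cite{Li1} asked whether it is an equality for every positive braid
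knot. An affirmative answer would compute the topological four-genus of the
link of every irreducible plane curve singularity, and so give a locally flat
counterpart of the Milnor conjecture.

In this paper we show that the answer is negative, and that the error in
(\ref{eq:bound}) is unbounded. Our main theorem says that $2\gt - \sm$ takes
arbitrarily large values on \emph{algebraic knots}, i.e., on links of
irreducible plane curve singularities. One explicit branch for which
(\ref{eq:bound}) is strict is
$$t \mapsto (t^{117},\ t^{195} + t^{260} + t^{560}) \ .$$
The failure is not confined to satellite knots. For every odd $n \geq 3$ we
exhibit hyperbolic positive braid knots of braid index $n$ with
$2\gt - \sm \geq n-1$; the first of them is the closure of a positive
$3$-braid with $36$ crossings. Finally, the error can be proportional to the
genus: we give positive braid knots with $2\gt = 40N$ and $\sm = 38N$ for
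every $N \geq 1$.

The obstruction we use is not new. It is Livingston's estimate \cite{Liv} for
the rank of a class in the Witt group of $\QQ(t)$, which rests on a theorem of
Taylor \cite{Ta}. It adds the signature at a point $\omega$ to half of the
jump of the signature function at a Galois conjugate of $\omega$.
Livingston showed that this can improve on (\ref{eq:bound}) for general
knots. Our task is to make it happen for positive braids, whose signatures all
have the same sign. We need jumps that cancel exactly where the signature
function is largest, and that add up at a conjugate point. The main difficulty
is to keep the signature small on the whole rest of the circle. For algebraic
knots this is delicate, because each cabling is forced to contribute a term
that oscillates much faster than all the preceding ones.

Section~\ref{sec:definitions} fixes the notation and recalls the classical
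formulas that we need. The results are stated in Section~\ref{sec:results},
and Sections~\ref{sec:proofs-tools}--\ref{sec:proofs-other} contain their
proofs. In the last section we discuss upper bounds and what is left open.

\section{Definitions}
\label{sec:definitions}

\subsection{Signature functions}

For an oriented link $K$ with Seifert matrix $V$, the number
$\sigma_\omega(K)$ is the signature of $(1-\omega)V + (1-\bar\omega)V^T$.
We choose signs so that the positive trefoil has $\sigma_{-1} = -2$, and set
$$f_K(x) = -\sigma_{\exp(2\pi i x)}(K) \ .$$
This is an even step function of period $1$. We call $x$ \emph{generic} if it
avoids a finite subset of $\RR/\ZZ$ that depends on the links under discussion.
Using one-sided limits, we define the \emph{average} and the \emph{half-jump}
$$\bar f_K(x) = \frac{f_K(x+) + f_K(x-)}{2}, \qquad
j_K(x) = \frac{f_K(x+) - f_K(x-)}{2} \ .$$
For a knot $K$, the number $\sm(K)$ is the maximum of $|f_K(x)|$ over generic
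$x$. A positive braid knot can be unknotted by changing positive crossings,
so it has $f_K(x) \geq 0$ for generic $x$.

We write $\|y\|$ for the distance from $y \in \RR$ to the nearest integer.

\subsection{Torus links and algebraic knots}
\label{sec:torus}

Let $f_{p,q}$ be the signature function of the positive torus link $T(p,q)$.
By \cite{Br,Lit}, for generic $x \in (0,1)$ it equals the number of sums
$i/p + j/q$ (with $0<i<p$ and $0<j<q$) inside the interval $(x,x+1)$, minus
the number of those outside it. Equivalently,
$f_{p,q}(0+) = \gcd(p,q) - 1$, and for $0<x<1$ we have
\begin{equation}
\label{eq:jump rule}
j_{T(p,q)}(x) = \sum_{\substack{0<i<p \\ q(x - i/p) \in \ZZ}}
\sgn (i/p - x) \ .
\end{equation}
If $p$ and $q$ are coprime then this sum has at most one term. In that case,
for $0<x<1/p$ the half-jump is $1$ if $pqx \in \ZZ$ and $qx \notin \ZZ$, and is
$0$ otherwise.

For coprime pairs $(p_i,q_i)$, let $K(p_1,q_1; \ldots; p_r,q_r)$ be the knot
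obtained from $T(p_1,q_1)$ by taking successively the $(p_i,q_i)$-cables for
$i = 2, \ldots, r$; here $p_i \geq 2$ is the winding number.
This knot is algebraic if $q_1 > p_1$ and
\begin{equation}
\label{eq:algebraic}
q_{i+1} > p_i p_{i+1} q_i \qquad (1 \leq i < r) \ ,
\end{equation}
see \cite{EN}. Every algebraic knot is the closure of a positive braid.
Litherland's formula \cite{Lit} says that, for generic $x$,
\begin{equation}
\label{eq:cable}
f_{K(p_1,q_1; \ldots; p_r,q_r)}(x) =
\sum_{i=1}^r f_{p_i,q_i}(p_{i+1} \cdots p_r x) \ .
\end{equation}

It will be convenient to measure angles from $\omega = -1$. We set
$$\varphi_{p,q}(u) = f_{p,q}(\tfrac12 - u) \ ,$$
which is again even and of period $1$. If $p_2, \ldots, p_r$ are odd and
$x = \frac12 - u$, then the $i$-th summand in (\ref{eq:cable}) is
$\varphi_{p_i,q_i}(u_i)$, where
\begin{equation}
\label{eq:ui}
u_i = p_{i+1} \cdots p_r u \ .
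\end{equation}

\subsection{The Burau representation}
\label{sec:Burau}

Let $a_1, \ldots, a_{n-1}$ be the standard generators of the braid group on
$n$ strands, and let $\Delta$ be the positive half twist. We write
$\widehat\alpha$ for the closure of a braid $\alpha$.
Let $\omega = \exp(2\pi i x)$ with $0<x<\frac12$ and $\omega^n \neq 1$.
We use the reduced Burau representation $\rho$ at $\omega$ in the form given
by Squier \cite{Sq}. The space $\CC^{n-1}$ has a basis $v_1, \ldots, v_{n-1}$
and a non-degenerate Hermitian form $h$ with
$$h(v_i,v_i) = 2\cos \pi x, \qquad h(v_i,v_{i+1}) = -1, \qquad
h(v_i,v_j) = 0 \quad (|i-j|>1) \ .$$
The map $\rho(a_i)$ multiplies $v_i$ by $-\omega$ and fixes its orthogonal
complement. The full twist $\Delta^2$ acts as the scalar $\omega^n$.

For an operator $A$ without eigenvalue $1$, put $C(A) = (1+A)(1-A)^{-1}$.
We need the following case of a theorem of Gambaudo and Ghys
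\cite[Theorem~A]{GG}. Suppose that $\omega$ is a root of unity of prime order
greater than $n$, and that $\rho(\alpha)$ and $\rho(\beta)$ do not have
eigenvalue $1$. Then
\begin{equation}
\label{eq:GG}
f_{\widehat{\alpha\beta}}(x) - f_{\widehat\alpha}(x) - f_{\widehat\beta}(x)
= \pm \operatorname{sign} \Big( v \mapsto
i\, h\big( (C(\rho(\alpha)) + C(\rho(\beta)))v, v \big) \Big) \ .
\end{equation}
The signature on the right is the Meyer cocycle of $\rho(\alpha)$ and
$\rho(\beta)$. The sign in front of it will play no role.

\section{Main results}
\label{sec:results}

\subsection{Livingston's inequality and the maxima of torus knot signatures}
\label{sec:tools}

All our lower bounds come from the following inequality of Livingston
\cite{Liv}. We shall include its short proof.

\begin{proposition}
\label{pr:Livingston}
Let $x_0, x_1 \in (0,1)$ be rational numbers with the same denominator in
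lowest terms. Then every knot $K$ satisfies
$$2\gt(K) \geq |\bar f_K(x_0)| + |j_K(x_1)| \ .$$
\end{proposition}

To apply it, we need to know where the signature function of a torus knot is
maximal. For $p=2$ and odd $q$, formula (\ref{eq:jump rule}) gives
\begin{equation}
\label{eq:two strands}
\varphi_{2,q}(u) = q - 1 - 2 \lfloor q \|u\| \rfloor
\end{equation}
for generic $u$. For odd $p$ we have the following description.

\begin{proposition}
\label{pr:top}
Let $p \geq 3$ be odd, let $q>p$ be coprime to $p$, and put
$M = \sm(T(p,q))$. Let $u$ be generic.

\noindent (a) If $\|u\| > \frac{1}{2p} + \frac{l}{q}$ for an integer
$l \geq 0$, then $\varphi_{p,q}(u) \leq M - 2(l+1)$.

\noindent (b) Suppose that $\|u\| < \frac{1}{2p}$. In the following three
cases, the equality $\varphi_{p,q}(u) = M$ is equivalent to the stated
inequality:
$$\begin{array}{lll}
q \text{ even}, & q \equiv 1 \pmod p: & \|qu\| < \frac1p \ ;\\[3pt]
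q \text{ odd}, & q \equiv -1 \pmod p: & \|qu\| < \frac1{2p} \ ;\\[3pt]
q \text{ even}, & q \equiv -1 \pmod p: & \|qu - \frac12\| < \frac1{2p} \ .
\end{array}$$
\end{proposition}

\subsection{Algebraic knots}
\label{sec:algebraic}

Here is our main result.

\begin{theorem}
\label{th:algebraic}
For every integer $N \geq 1$, there is an algebraic knot $K$ such that
$$2\gt(K) \geq \sm(K) + 2N \ .$$
\end{theorem}

The knots constructed in the proof have many Puiseux pairs.
To make (\ref{eq:bound}) strict, three pairs are enough.

\begin{theorem}
\label{th:explicit}
The algebraic knot $K = K(3,5;\, 3,50;\, 13,2250)$ satisfies
$2\gt(K) \geq \sm(K) + 2$.
\end{theorem}

This knot is the link of the branch displayed in the introduction.

\subsection{Hyperbolic knots and connected sums}
\label{sec:other}

For odd $n \geq 3$ and odd $m$, consider the $n$-braid
$$w = (a_1 a_3 \cdots a_{n-2})^{m} \, (a_2 a_4 \cdots a_{n-1})^{-m} \ .$$

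\begin{theorem}
\label{th:hyperbolic}
Suppose that $m > 2n$, that $2k \geq m+2$, and that $2m$ divides $nk$.
Then the closure $K$ of $\Delta^{2k} w$ is a hyperbolic positive braid knot of
braid index $n$, and
$$\sm(K) = \frac{k(n^2-1)}{2}, \qquad 2\gt(K) \geq \sm(K) + n - 1 \ .$$
\end{theorem}

The hypotheses hold, for instance, for $m = 3n$ and $k = 6n$. They also hold
for $(n,m,k) = (3,9,6)$. Thus the closure of $\Delta^{12} a_1^9 a_2^{-9}$ is a
positive $3$-braid knot of genus $17$ with $\sm = 24$ and $\gt \geq 13$.
Three is the least possible braid index of a counterexample, since
(\ref{eq:bound}) is an equality for the knots $T(2,q)$.

In our last family both sides of (\ref{eq:bound}) can be computed exactly.

\begin{theorem}
\label{th:sums}
Let $K_N$ be the connected sum of $N$ copies of
$T(2,15) \,\#\, T(3,8) \,\#\, T(3,10)$. Then $K_N$ is a positive braid knot with
$2\gt(K_N) = 40N$ and $\sm(K_N) = 38N$.
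\end{theorem}

\section{Proofs of results in Section~\ref{sec:tools}}
\label{sec:proofs-tools}

\subsection{Proof of Proposition~\ref{pr:Livingston}}

Let $V$ be a Seifert matrix of $K$ of size $2g$, and let $b = \gt(K)$.
By Taylor's theorem \cite{Ta}, the bilinear form $V$ vanishes identically on
a subspace of $\QQ^{2g}$ of dimension $g-b$. (This holds for locally flat
surfaces because normal bundles and transversality are available for them
\cite{FQ}; see also \cite{LM}.)

Consider the Hermitian form $(1-t)V + (1-t^{-1})V^T$ over the field $\QQ(t)$
with the involution $t \mapsto t^{-1}$. It is non-degenerate, because the
Alexander polynomial of a knot is non-zero, and it has a totally isotropic
subspace of dimension $g-b$. Hence it is the orthogonal sum of $g-b$
hyperbolic planes and a diagonal form with non-zero entries
$d_1, \ldots, d_{2b} \in \QQ(t)$, where $d_\nu(t^{-1}) = d_\nu(t)$.
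The change of basis can be specialized at all but finitely many points of the
unit circle. So for generic $x$ we have
$$f_K(x) = -\sum_{\nu=1}^{2b} \sgn d_\nu (e^{2\pi i x}) \ .$$

The roots of unity $e^{2\pi i x_0}$ and $e^{2\pi i x_1}$ are Galois conjugate,
so each $d_\nu$ has the same order at both of them. Let $c$ be the number of
indices $\nu$ for which this order is odd. Exactly these $c$ terms change sign
at $x_0$, and exactly the same terms change sign at $x_1$. They contribute
nothing to $\bar f_K(x_0)$, and the other terms contribute nothing to
$j_K(x_1)$. Therefore $|\bar f_K(x_0)| \leq 2b - c$ and $|j_K(x_1)| \leq c$.
\qed

\subsection{Proof of Proposition~\ref{pr:top}}

Let $I$ be the interval $(\frac{p-1}{2p}, \frac{p+1}{2p})$.
By (\ref{eq:jump rule}), the function $f = f_{p,q}$ agrees on $I$ with a step
function $\tilde f$ of period $1/q$ whose jumps are as follows. At the points
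$x \equiv i/p \pmod{1/q}$, it decreases by $2$ if $0<i<p/2$, and increases by
$2$ if $p/2<i<p$.

Let us compare $f$ with $\tilde f$ on $(0,\frac{p-1}{2p}]$. For $i>p/2$ they
have the same jumps. For $i<p/2$ the jump of $\tilde f$ is $-2$, and that of
$f$ is at least $-2$. So $f - \tilde f$ is non-decreasing. Moreover, it
increases by at least $2$ at each of the points
$\frac{p-1}{2p} - \frac{l}{q}$ with $l = 0,1,2, \ldots$, since there
$i = \frac{p-1}{2}$ and the jump of $f$ is non-negative. Hence
$$f(x) \leq \tilde f(x) - 2(l+1) \qquad \text{for generic } \
0 < x < \frac{p-1}{2p} - \frac{l}{q} \ .$$
The interval $I$ is longer than $1/q$, and $f(x) = f(1-x)$. It follows that
$M$ is the maximum of $\tilde f$, and this proves (a).

If $q \equiv 1 \pmod p$, then the jump with index $i$ occurs at
$qx \equiv i/p \pmod 1$. As $qx$ runs from $0$ to $1$, the function $\tilde f$
first decreases $\frac{p-1}{2}$ times and then increases $\frac{p-1}{2}$ times.
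So it is maximal exactly when $\|qx\| < \frac1p$.
If $q \equiv -1 \pmod p$, then the increases come first, and $\tilde f$ is
maximal exactly when $\|qx - \frac12\| < \frac{1}{2p}$.
Substituting $x = \frac12 - u$, we obtain (b).
\qed

\medskip

We shall repeatedly use the fact that every jump of the signature function of
a torus knot is $\pm 2$. Thus a generic value that is not maximal is at most
$M-2$, and the average at an endpoint of an interval of maxima is $M-1$.

\section{Proofs of results in Section~\ref{sec:algebraic}}
\label{sec:proofs-algebraic}

For a knot $K(p_1,q_1; \ldots; p_r,q_r)$, we abbreviate
$\varphi_i = \varphi_{p_i,q_i}$ and $M_i = \sm(T(p_i,q_i))$, and we put
$M = M_1 + \cdots + M_r$. In both proofs we show that $2\gt \geq M$, while the
summands of (\ref{eq:cable}) cannot be maximal simultaneously.
We start with the explicit example, where the mechanism is easiest to see.

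\subsection{Proof of Theorem~\ref{th:explicit}}

Conditions (\ref{eq:algebraic}) read $50>45$ and $2250>1950$, so $K$ is
algebraic. In the notation of (\ref{eq:ui}), we have $u_3 = u$, $u_2 = 13u$
and $u_1 = 39u$.

Suppose that $\varphi_i(u_i) = M_i$ for $i=1,2,3$ at some generic $u$ with
$|u|<\frac12$. Applying Proposition~\ref{pr:top}(a) with $l=0$ three times, we
get in turn $|u_3|<\frac1{26}$, $|u_2|<\frac16$ and $|u_1|<\frac16$.
Proposition~\ref{pr:top}(b) now gives
$$\|5u_1\| < \tfrac16, \qquad \|50u_2 - \tfrac12\| < \tfrac16, \qquad
\|2250u_3\| < \tfrac1{13} \ .$$
The first inequality forces $|u_1| < \frac1{30}$, that is,
$|u_2|<\frac1{90}$. The second forces $|u_2|>\frac1{150}$.
Then $\frac{15}{13} < 2250\,|u_3| < \frac{25}{13}$, which contradicts the
third. We conclude that $\sm(K) \leq M-2$.

Now take $u = \frac1{1170}$, which corresponds to $x_0 = \frac{292}{585}$.
Then $5u_1 = \frac16$, $50u_2 = \frac59$ and $2250u_3 = 2 - \frac1{13}$.
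So $u_1$ and $u_3$ are endpoints of intervals of maxima, and $u_2$ is interior
to such an interval. Hence $\bar f_K(x_0) = M-2$.
At $x_1 = \frac1{585}$, the arguments of the three summands in
(\ref{eq:cable}) are $\frac1{15}$, $\frac1{45}$ and $\frac1{585}$.
By (\ref{eq:jump rule}), their half-jumps are $1$, $0$ and $1$.
Proposition~\ref{pr:Livingston} gives $2\gt(K) \geq M$.
\qed

\subsection{A lemma on lacunary frequencies}

To prove Theorem~\ref{th:algebraic}, we first solve a model problem with real
parameters. For $\lambda>0$, we define three closed subsets of $\RR$, each
symmetric about $0$:
\begin{gather*}
W_5(\lambda) = \{s: \|\lambda s\| \leq \tfrac1{10}\}, \qquad
W_3(\lambda) = \{s: \|\lambda s - \tfrac12\| \leq \tfrac16\}, \\
W_{11}(\lambda) = \{s: \|\lambda s\| \leq \tfrac1{22}\} \ .
\end{gather*}
They correspond to the last two cases of Proposition~\ref{pr:top}(b), for
$p = 5$, $3$ and $11$.

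\begin{lemma}
\label{lem:windows}
Let $N \geq 1$, and put $p_1 = 2$ and $\lambda_1 = 1$. There exist
$p_2, \ldots, p_l \in \{3,5,11\}$ and real numbers
$\lambda_2, \ldots, \lambda_l$ with the following properties:

\noindent (1) $\lambda_{i+1} > p_i \lambda_i$ for $1 \leq i < l$;

\noindent (2) the point $1$ lies in all the sets $W_{p_i}(\lambda_i)$,
$2 \leq i \leq l$;

\noindent (3) every $s \in [0,N] \setminus \{1\}$ lies outside at least $N$ of
these sets.
\end{lemma}

\begin{proof}
For $\lambda, \gamma > 0$, consider the intersection
$$Z(\lambda,\gamma) =
W_5(\lambda) \cap W_3(6\lambda) \cap W_{11}(19\lambda + \gamma) \ .$$
A point $s$ lies in the first two sets if and only if $\theta = \lambda s$
satisfies $\frac1{18} \leq \|\theta\| \leq \frac1{10}$. As $\theta$ runs over
all such numbers, $19\theta$ runs modulo $1$ over
$[\frac1{18},\frac9{10}] \cup [\frac1{10},\frac{17}{18}]$, that is, over all
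$y$ with $\|y\| \geq \frac1{18}$. Since
$\frac1{18} - \frac1{22} = \frac1{99}$, we obtain two facts.
\begin{itemize}
\item For every $\lambda$, the set $Z(\lambda,\gamma)$ is disjoint from the
open set $U_\gamma = \{s: \|\gamma s\| < \frac1{99}\}$.
\item If $\gamma \in [\frac1{99},\frac{98}{99}]$, then
$1 \in Z(\lambda,\gamma)$ for all $\lambda > 0$ in some residue class
modulo~$1$.
\end{itemize}

We claim that finitely many sets $U_\gamma$ with
$\gamma \in [\frac1{99},\frac{98}{99}]$ cover $[0,N] \setminus \{1\}$.
Indeed, $U_{1/99}$ contains $[0,1)$, and $U_{98/99}$ contains
$(1,\frac{100}{98})$. For every $s \geq \frac{100}{98}$, the interval
$[\frac{s}{99},\frac{98s}{99}]$ contains an integer $c$, and then
$s \in U_{c/s}$. The claim follows by compactness.

List the values of $\gamma$ in this finite cover, repeating each of them $N$
times. For each entry of the list, append to our sequence the three pairs
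$$(p_i,\lambda_i) = (5,\lambda), \quad (3,6\lambda), \quad
(11,19\lambda+\gamma) \ .$$
Here $\lambda$ is chosen so that $1 \in Z(\lambda,\gamma)$, and so large that
(1) holds with respect to the preceding pair. Inside a triple, (1) holds
because $6>5$ and $19>3 \cdot 6$. Property (2) holds by construction. Every
$s \in [0,N] \setminus \{1\}$ lies outside $Z(\lambda,\gamma)$ for at least $N$
triples, which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{th:algebraic}}

We divide the proof into four steps.

\smallskip

\noindent {\bf Step 1 (adding terms that jump at $s=1$).}
Start with the data of Lemma~\ref{lem:windows}, and put $r = l+2N$.
Choose distinct primes $p_{l+1}, \ldots, p_r$ greater than $11$.
For $l < i \leq r$, put $\lambda_i = e_i/p_i$, where $e_i$ is a positive even
integer with $e_i \equiv (-1)^i \pmod{p_i}$. We take these integers so large
that
\begin{equation}
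\label{eq:lacunary}
\lambda_{i+1} > p_i \lambda_i \qquad (1 \leq i < r) \ .
\end{equation}
Write $X_i = W_{p_i}(\lambda_i)$ for $2 \leq i \leq l$, and
$X_i = \{s : \|\lambda_i s\| < 1/p_i\}$ for $i>l$.

For $i>l$ we have $\lambda_i \equiv (-1)^i/p_i \pmod 1$, so $1$ is a boundary
point of $X_i$. Fix $\varepsilon \in (0,1)$ such that $X_i$ is disjoint from
$[1,1+\varepsilon]$ for all even $i>l$, and from $[1-\varepsilon,1]$ for all
odd $i>l$. Then every $s$ with $|s-1| \leq \varepsilon$ lies outside at least
$N$ of the sets $X_{l+1}, \ldots, X_r$.

From now on $\varepsilon$, all the $p_i$, and
$\lambda_{l+1}, \ldots, \lambda_r$ are fixed, while
$\lambda_2, \ldots, \lambda_l$ are allowed to vary. Consider the following
three conditions on them:
\begin{itemize}
\item the inequalities (\ref{eq:lacunary}) hold;
\item every $s \in [0,N]$ with $|s-1| \geq \varepsilon$ lies outside at least
$N$ of the sets $X_2, \ldots, X_l$;
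\item the inequalities defining $X_2, \ldots, X_l$ hold strictly at $s=1$.
\end{itemize}
All three conditions are open; for the second one this follows from
compactness. The first two hold for the original parameters. By
Lemma~\ref{lem:windows}(2), an arbitrarily small change of the parameters
achieves the third. So the three conditions define a non-empty open set
$\Omega \subset \RR^{l-1}$. Since every $X_i$ is symmetric about $0$, for
parameters in $\Omega$ we have:
\begin{equation}
\label{eq:outside}
\text{every } s \in [-N,N] \text{ lies outside at least } N
\text{ of the sets } X_2, \ldots, X_r \ .
\end{equation}

\smallskip

\noindent {\bf Step 2 (the knot).}
By the Chinese remainder theorem, there are arbitrarily large odd integers
$q_1 > 10N$ such that
$$e_i \, q_1 \, p_2 \cdots p_{i-1} \equiv 1 \pmod{p_i} \qquad (l < i \leq r) \ .$$
Define
\begin{equation}
\label{eq:qi}
q_i = \lambda_i \, q_1 \, p_2 \cdots p_i \qquad (2 \leq i \leq r) \ .
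\end{equation}
For $i>l$, this is an even integer congruent to $1$ modulo $p_i$.
For $2 \leq i \leq l$, we want $q_i$ to be an integer congruent to $-1$ modulo
$p_i$, which is even if $p_i = 3$ and odd otherwise. This confines $\lambda_i$
to an arithmetic progression with difference at most $2/q_1$. So if $q_1$ is
large enough, we can meet these requirements with
$(\lambda_2, \ldots, \lambda_l) \in \Omega$.

Fix such a choice, and let $K = K(p_1,q_1; \ldots; p_r,q_r)$. In view of
(\ref{eq:qi}), the inequalities (\ref{eq:lacunary}) are equivalent to
(\ref{eq:algebraic}). Thus $K$ is algebraic. Note also that
$q_i > q_1 p_i > 10Np_i$ for $i \geq 2$.

With $u_i$ as in (\ref{eq:ui}), put $s = q_1u_1$. Then
$q_iu_i = \lambda_i s$ for all $i$. By Proposition~\ref{pr:top}, for
$i \geq 2$ and generic $u$,
\begin{equation}
\label{eq:loss}
s \notin X_i \quad \Longrightarrow \quad \varphi_i(u_i) \leq M_i - 2 \ .
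\end{equation}

\smallskip

\noindent {\bf Step 3 (the signatures).}
Let us show that $\sm(K) \leq M - 2N$. Suppose on the contrary that
$\sum_i \varphi_i(u_i) > M - 2N$ for some generic $u$ with $|u|<\frac12$.
Then $\varphi_i(u_i) > M_i - 2N$ for each $i$. By (\ref{eq:two strands}) and
Proposition~\ref{pr:top}(a),
$$\|u_1\| < \frac{N}{q_1} < \frac1{10}, \qquad
\|u_i\| \leq \frac1{2p_i} + \frac{N}{q_i} < \frac{3}{5p_i} \leq \frac15
\quad (i \geq 2) \ .$$
We claim that $|u_i| = \|u_i\|$ for all $i$. This is clear for $i=r$. If it
holds for some $i \geq 2$, then $|u_{i-1}| = p_i|u_i| < \frac35$. Together with
$\|u_{i-1}\| < \frac15$, this gives the claim for $i-1$.

In particular, $|s| = q_1|u_1| < N$. Now (\ref{eq:outside}) and
(\ref{eq:loss}) yield $\sum_i \varphi_i(u_i) \leq M - 2N$, a contradiction.

\smallskip

\noindent {\bf Step 4 (the four-genus).}
Put $R = q_1p_2 \cdots p_r$. This number is odd, so the fractions
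$$x_0 = \frac12 - \frac1R = \frac{R-2}{2R}, \qquad x_1 = \frac1{2R}$$
are in lowest terms.

At $x_0$ we have $s=1$, and $u_i = 1/(q_1p_2 \cdots p_i) < \frac1{2p_i}$ for
$i \geq 2$. For $2 \leq i \leq l$, the third condition defining $\Omega$ and
Proposition~\ref{pr:top}(b) show that $u_i$ is interior to an interval of
maxima of $\varphi_i$. For $i=1$ and for $i>l$, the point $u_i$ is an endpoint
of such an interval. Hence
$$\bar f_K(x_0) = M - (2N+1) \ .$$

At $x_1$, the argument of the $i$-th summand in (\ref{eq:cable}) is
$y_i = 1/(2q_1p_2 \cdots p_i)$. Since $y_i < 1/p_i$, every summand has a
non-negative half-jump. We have $q_1y_1 = \frac12$, and
$q_iy_i = (e_i/2)/p_i$ for $i>l$, where $e_i/2$ is an integer not divisible by
$p_i$. By (\ref{eq:jump rule}), each of these $2N+1$ summands has half-jump
$1$. Hence $j_K(x_1) \geq 2N+1$.

Proposition~\ref{pr:Livingston} and Step 3 now give
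$2\gt(K) \geq M \geq \sm(K) + 2N$.
\qed

\section{Proofs of results in Section~\ref{sec:other}}
\label{sec:proofs-other}

\subsection{Proof of Theorem~\ref{th:hyperbolic}}

We first check the topological assertions. Since $m$ is odd, the permutation
of $w$ is an $n$-cycle, so $K$ is a knot. The braid
$\Delta (a_2a_4 \cdots a_{n-1})^{-1}$ is positive, and conjugation by $\Delta$
preserves positivity. Since $2k \geq m+2$, it follows that $\Delta^{2k}w$ is
the product of $\Delta^2$ and a positive braid. The closure of such a braid has
braid index $n$ \cite{FW}.

In the double branched cover of the disk, $w$ lifts to $T_A^m T_B^{-m}$, where
$T_A$ and $T_B$ are the positive multitwists about two multicurves that
together fill the surface. By Thurston's construction \cite{Th}, this lift is
pseudo-Anosov, and hence so is $\Delta^{2k}w$. The word $w$ contains $a_1$ but
not $a_1^{-1}$, so $\Delta^{2k}w > \Delta^{2k} > \Delta^6$ in the Dehornoy
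order. By a theorem of Ito \cite{Ito}, a knot which is the closure of a
pseudo-Anosov braid greater than $\Delta^6$ is hyperbolic.

We now turn to signatures. Put $r = (n-1)/2$. Let $x \in (0,\frac12)$ be a
rational number whose denominator is a prime greater than $nk$. Such numbers
are dense, so it suffices to study $f_K$ at them. Put
$$\omega = e^{2\pi i x}, \qquad \zeta = (-\omega)^m \neq 1, \qquad
c = 2\cos \pi x, \qquad c_j = 2\cos \frac{\pi j}{n} \quad (1 \leq j \leq r) \ .$$
The following lemma uses the familiar splitting of a bipartite Coxeter element
into planes (cf.~\cite{AC}).

\begin{lemma}
\label{lem:planes}
The space $\CC^{n-1}$ is an $h$-orthogonal sum of $\rho(w)$-invariant planes
$E_1, \ldots, E_r$ with the following properties.

\noindent (a) If $x>j/n$, then $\rho(w)$ has two distinct positive real
eigenvalues on $E_j$, both different from $1$.

\noindent (b) If $x<j/n$, then $h$ is positive definite on $E_j$, and $\rho(w)$
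has eigenvalues $e^{\pm 2\pi i \theta_j}$ on it, where
$0 < \theta_j \leq \frac12$ and $2\sin \pi\theta_j \leq |\zeta - 1|$.
\end{lemma}

\begin{proof}
The Gram matrix of $h$ is $c \cdot \mathrm{Id}$ minus the adjacency matrix of a
path with $n-1$ vertices. The adjacency matrix has eigenvalues $\pm c_j$ with
eigenvectors $y_j \pm z_j$. Here $y_j$ is a combination of the $v_i$ with odd
$i$, and $z_j$ is a combination of those with even $i$; we normalize both to
have Euclidean length $1$. The planes $E_j = \langle y_j,z_j \rangle$ are
mutually $h$-orthogonal, and
$$h(y_j,y_j) = h(z_j,z_j) = c, \qquad h(y_j,z_j) = -c_j \ .$$

The first factor of $w$ acts as $\zeta$ on the span of the $v_i$ with odd $i$,
and trivially on its orthogonal complement. So it preserves $E_j$ and acts on
it as $1 + (\zeta-1)P$, where $P$ is the $h$-orthogonal projection to
$\CC y_j$. Similarly, the second factor acts on $E_j$ as $1 + (\bar\zeta-1)P'$,
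where $P'$ is the projection to $\CC z_j$. The trace of $PP'$ is $c_j^2/c^2$.
Therefore $\rho(w)|_{E_j}$ has determinant $1$ and trace
$$2 + |\zeta-1|^2 \left( \frac{c_j^2}{c^2} - 1 \right) \ .$$
If $x>j/n$, then $c<c_j$ and the trace exceeds $2$, which proves (a).
If $x<j/n$, then $c>c_j$, so $E_j$ is positive definite, and
$4\sin^2 \pi\theta_j = |\zeta-1|^2(1 - c_j^2/c^2)$. This proves (b).
\end{proof}

We apply (\ref{eq:GG}) to the braids $\Delta^{2k}$ and $w$. The closure of
$\Delta^{2k}$ is $T(n,nk)$, and $\rho(\Delta^{2k})$ is the scalar
$\omega^{nk} \neq 1$. The closure of $w$ is the connected sum of $r$ copies of
$T(2,m)$ and $r$ copies of its mirror image, so its signature function
vanishes. We obtain
\begin{equation}
\label{eq:corrections}
f_K(x) = f_{n,nk}(x) + \sum_{j=1}^r \eta_j(x) \ ,
\end{equation}
where $\pm\eta_j(x)$ is the signature of the restriction to $E_j$ of the form
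in (\ref{eq:GG}).

If $x>j/n$, then the two eigenvectors of $\rho(w)$ in $E_j$ are $h$-isotropic.
In this basis the form has zero diagonal, so $\eta_j(x) = 0$.
If $x<j/n$, then the identity $C(e^{2\pi i\theta}) = i \cot \pi\theta$ gives
$$\pm\eta_j(x) = \sgn(\cot \pi nkx + \cot \pi\theta_j) +
\sgn(\cot \pi nkx - \cot \pi\theta_j) \ .$$
Thus $|\eta_j(x)| \leq 2$, and $\eta_j(x) = 0$ whenever $\theta_j < \|nkx\|$.

Grouping the indices $j$ and $n-j$ in (\ref{eq:jump rule}), we find that
$f_{n,nk} = F_1 + \cdots + F_r$ at generic points of $(0,\frac12)$, where
$$F_j(x) = \begin{cases}
4\lfloor nkx \rfloor + 2 & \text{if } x<j/n \ ,\\
4kj & \text{if } x>j/n \ .
\end{cases}$$
For $x<j/n$ we have $F_j(x) \leq 4kj-2$. So $F_j(x) + \eta_j(x) \leq 4kj$ in all
cases, with equality for $x>j/n$. We conclude that
$$\sm(K) = \sum_{j=1}^r 4kj = \frac{k(n^2-1)}{2} \ ,$$
and that $f_K$ takes this value at all generic points of $(\frac rn,\frac12)$.

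Finally, consider the fractions $x_0 = \frac{m-2}{2m}$ and $x_1 = \frac1{2m}$,
which are in lowest terms because $m$ is odd. Since $m>2n$, we have
$x_0 \in (\frac rn,\frac12)$, and so $\bar f_K(x_0) = \sm(K)$.
We also have $x_1<\frac1n$ and $nkx_1 \in \ZZ$. Let $x$ be close to $x_1$, and
put $\delta = |x-x_1|$. Then $|\zeta-1| = 2\sin \pi m\delta$, and
Lemma~\ref{lem:planes}(b) gives
$$\theta_j \leq m\delta < nk\delta = \|nkx\| \qquad (1 \leq j \leq r) \ .$$
So all the corrections in (\ref{eq:corrections}) vanish on both sides of $x_1$.
By (\ref{eq:jump rule}), we get $j_K(x_1) = j_{T(n,nk)}(x_1) = n-1$.
It remains to apply Proposition~\ref{pr:Livingston}.
\qed

\subsection{Proof of Theorem~\ref{th:sums}}

A connected sum of positive braid knots is a positive braid knot.
Using (\ref{eq:jump rule}), (\ref{eq:two strands}) and
Proposition~\ref{pr:top}, we find the maxima of the three summands of $K_1$ and
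the sets of generic $u \in (0,\frac12)$ where they are attained:
$$\begin{array}{lll}
T(2,15): & \sm = 14, & u \in (0,\frac1{15}) \ ;\\[3pt]
T(3,8): & \sm = 12, & u \in (\frac1{24},\frac1{12}) \ ;\\[3pt]
T(3,10): & \sm = 14, & u \in (0,\frac1{30}) \cup (\frac1{15},\frac2{15}) \ .
\end{array}$$
These three sets have no common point, so $\sm(K_1) \leq 38$.
At $u = \frac1{15}$, that is, at $x_0 = \frac{13}{30}$, the average is
$13+12+13 = 38$. Hence $\sm(K_N) = \bar f_{K_N}(x_0) = 38N$.

At $x_1 = \frac1{30}$, the half-jumps of the three summands are $1$, $0$ and
$1$. So $j_{K_N}(x_1) = 2N$, and Proposition~\ref{pr:Livingston} gives
$2\gt(K_N) \geq 40N$.

On the other hand, $T(2,15)$ has genus $7$. By \cite{BBL}, we have
$\gt(T(3,q)) = \lceil 2q/3 \rceil$ for all $q \geq 4$ coprime to $3$.
Therefore $\gt(K_N) \leq (7+6+7)N = 20N$.
\qed

\section{Upper bounds and a remaining question}
\label{sec:upper}

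We have not determined the exact four-genus of the knots in
Theorems~\ref{th:algebraic}, \ref{th:explicit} and~\ref{th:hyperbolic}.
For the algebraic ones, this can be reduced to a statement about torus knots.
Let $g_\ZZ(K) \geq \gt(K)$ be the least genus of a locally flat oriented surface
in the $4$-ball, with boundary $K$, whose complement has infinite cyclic
fundamental group. Feller, Miller and Pinz\'on-Caicedo \cite{FMP} proved that
$g_\ZZ(P(K)) \leq g_\ZZ(P(U)) + g_\ZZ(K)$ for every satellite pattern $P$,
where $U$ is the unknot. Combining this with
Section~\ref{sec:proofs-algebraic}, we see that our algebraic knots satisfy
$$\sum_{i=1}^r \sm(T(p_i,q_i)) \ \leq\ 2\gt(K) \ \leq\
\sum_{i=1}^r 2g_\ZZ(T(p_i,q_i)) \ .$$
So our lower bound is exact whenever $2g_\ZZ = \sm$ for the torus knots
involved. Our method says nothing about that equality, since
Proposition~\ref{pr:Livingston} does not improve on (\ref{eq:bound}) for a
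single torus knot.

All the lower bounds in this paper come from the Seifert form. The best bound
of the kind used in the proof of Proposition~\ref{pr:Livingston} is Taylor's
invariant \cite{Ta}. For a Seifert matrix $V$ of size $2g$, it equals $g$ minus
the largest dimension of a rational subspace on which $V$ vanishes. Our
examples leave open the following form of Liechti's question.

\begin{question}
{\rm Is the topological four-genus of every positive braid knot equal to its
Taylor invariant?}
\end{question}

\begin{thebibliography}{99}

\bibitem{AC}
N.~A'Campo, Sur les valeurs propres de la transformation de Coxeter,
\emph{Invent. Math.} \textbf{33} (1976), 61--67.

\bibitem{BBL}
S.~Baader, I.~Banfield and L.~Lewark, Untwisting 3-strand torus knots,
\emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 429--436.

\bibitem{BFLL}
S.~Baader, P.~Feller, L.~Lewark and L.~Liechti, On the topological 4-genus of
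torus knots, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 2639--2656.

\bibitem{BLMT}
S.~Baader, L.~Lewark, F.~Misev and P.~Tru\"ol, 3-braid knots with maximal
4-genus, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{11} (2024).

\bibitem{Br}
E.~Brieskorn, Beispiele zur Differentialtopologie von Singularit\"aten,
\emph{Invent. Math.} \textbf{2} (1966), 1--14.

\bibitem{EN}
D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants
of plane curve singularities}, Ann. of Math. Studies 110, Princeton University
Press, 1985.

\bibitem{FMP}
P.~Feller, A.~N.~Miller and J.~Pinz\'on-Caicedo, The topological slice genus of
satellite knots, \emph{Algebr. Geom. Topol.} \textbf{22} (2022), 709--738.

\bibitem{FW}
J.~Franks and R.~F.~Williams, Braids and the Jones polynomial,
\emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 97--108.

\bibitem{FQ}
M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University
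Press, 1990.

\bibitem{GG}
J.-M.~Gambaudo and \'E.~Ghys, Braids and signatures,
\emph{Bull. Soc. Math. France} \textbf{133} (2005), 541--579.

\bibitem{Ito}
T.~Ito, Braid ordering and the geometry of closed braid,
\emph{Geom. Topol.} \textbf{15} (2011), 473--498.

\bibitem{KM}
P.~Kronheimer and T.~Mrowka, Gauge theory for embedded surfaces, I,
\emph{Topology} \textbf{32} (1993), 773--826.

\bibitem{LM}
L.~Lewark and D.~McCoy, On calculating the slice genera of 11- and 12-crossing
knots, \emph{Exp. Math.} \textbf{28} (2019), 81--94.

\bibitem{Li1}
L.~Liechti, Positive braid knots of maximal topological 4-genus,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{161} (2016), 559--568.

\bibitem{Li2}
L.~Liechti, On the genus defect of positive braid knots,
\emph{Algebr. Geom. Topol.} \textbf{20} (2020), 403--428.

\bibitem{Lit}
R.~A.~Litherland, Signatures of iterated torus knots, in: \emph{Topology of
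low-dimensional manifolds}, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem{Liv}
C.~Livingston, Knot 4-genus and the rank of classes in $W(\QQ(t))$,
\emph{Pacific J. Math.} \textbf{252} (2011), 113--126.

\bibitem{Po}
M.~Powell, The four-genus of a link, Levine--Tristram signatures and
satellites, \emph{J. Knot Theory Ramifications} \textbf{26} (2017), 1740008.

\bibitem{Ru1}
L.~Rudolph, Some topologically locally-flat surfaces in the complex projective
plane, \emph{Comment. Math. Helv.} \textbf{59} (1984), 592--599.

\bibitem{Ru2}
L.~Rudolph, Quasipositivity as an obstruction to sliceness,
\emph{Bull. Amer. Math. Soc.} \textbf{29} (1993), 51--59.

\bibitem{Sq}
C.~Squier, The Burau representation is unitary,
\emph{Proc. Amer. Math. Soc.} \textbf{90} (1984), 199--202.

\bibitem{Ta}
L.~R.~Taylor, On the genera of knots, in: \emph{Topology of low-dimensional
manifolds}, Lecture Notes in Math. 722, Springer, 1979, 144--154.

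\bibitem{Th}
W.~Thurston, On the geometry and dynamics of diffeomorphisms of surfaces,
\emph{Bull. Amer. Math. Soc.} \textbf{19} (1988), 417--431.

\end{thebibliography}

\end{document}
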